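\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ordm}{\mathbf{m}}
\newcommand{\bftree}{T_{\mathrm{BF}}}
\newcommand{\IEPG}{IEP-$G$}

\title[Lacunary spectra of trees]{The inverse eigenvalue problem for trees is combinatorial on lacunary spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

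\begin{document}

\begin{abstract}
Which multisets of real numbers are spectra of symmetric matrices whose graph is a given tree? For general trees the answer depends delicately on the spacing of the eigenvalues. We give a complete answer, for every tree on $n$ vertices and every ordered multiplicity list, when the distances to the largest eigenvalue shrink by a factor of at least $n^9$ at each step. Such a spectrum is realizable if and only if the tree carries a finite combinatorial structure that we call a schedule.

We draw two consequences. First, every tree of diameter $d$ admits a matrix with fewer than $2^{\lceil d/2\rceil+2}$ distinct eigenvalues, and for spectra of the above kind this bound is sharp up to a factor $O(d)$. Second, every spectrally arbitrary tree has a path whose deletion leaves only paths. Among trees of maximum degree $3$, and among trees with no two adjacent vertices of degree at least $3$, the spectrally arbitrary trees are exactly the linear ones.
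\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

The inverse eigenvalue problem for a graph $G$ (\IEPG{}) is to describe the spectra of the real symmetric matrices whose nonzero off-diagonal entries mark the edges of $G$; see the books \cite{HLS,JSbook}. Trees have been its main testing ground. It has been solved for \emph{linear} trees, those in which all vertices of degree at least $3$ lie on one path. For these, Johnson and Wakhare \cite{JW}, completing work of Johnson, Li and Walker \cite{JLW}, showed that a combinatorial rule decides which ordered multiplicity lists occur, and that a list which occurs does so with every spacing of the eigenvalues. A list with this last property is called \emph{spectrally arbitrary}, and so is a tree all of whose lists have it.

For nonlinear trees, multiplicity lists have been described in small diameter \cite{JMS}, but lists no longer determine the possible spectra. Barioli and Fallat \cite{BF} found a list that forces a linear relation among the eigenvalues. Fallat, Hall, Levene, Meyer, Nasserasr, Oblak and \v Smigoc \cite{FHL}, whose paper is our starting point, showed that on the trees they call lush hedges a list can force nonlinear relations, and can even determine the spacing completely. Their examples raise two questions. Does any combinatorial description of spectra survive for general trees? And how widespread is the failure of spectral arbitrariness?

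We answer the first question for \emph{lacunary} spectra. These are the spectra whose distinct eigenvalues $\lambda_1<\dots<\lambda_k$ satisfy
\[
\lambda_k-\lambda_t\ \ge\ n^9(\lambda_k-\lambda_{t+1})\qquad\text{for all }t,
\]
where $n$ is the number of vertices. The multiplicities are unrestricted. Our main result (Theorem~\ref{thm:main}) is that a lacunary spectrum is realizable for a tree if and only if the tree has a \emph{schedule} for its multiplicity list. A schedule is a way of cutting the tree recursively into subtrees and assigning eigenvalues to them, subject to three simple rules. In particular, realizability does not depend on which lacunary spacing is chosen. The theorem can be used in both directions: a schedule produces matrices, and a list without a schedule is not spectrally arbitrary.

Our first application (Section~\ref{sec:q}) concerns the least number $q(T)$ of distinct eigenvalues of a matrix whose graph is a tree $T$ of diameter $d$. It is known that $q(T)\ge d+1$, and that $q(T)$ can be at least $9d/8$ for large $d$ \cite{KS,Ahmadi}. Shader, and Johnson and Saiago \cite{JSdim}, showed that $q(T)$ is bounded by a function of $d$. Shader's bound is reported in \cite{Ahmadi} as possibly ``super-super-exponential'', and we know of no better one; see \cite{AHS} for recent work in small diameter. We prove that
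\[
q(T)<2^{\lceil d/2\rceil+2},
\]
and that the eigenvalues can be taken to be lacunary. Conversely, every lacunary spectrum of the complete binary tree of diameter $d$ has at least $2^{d/2+2}/(d+2)$ distinct values. Hence every spectrally arbitrary list for this tree is exponentially long, although the tree has lists of length $O(d^2)$. This lower bound concerns lacunary spectra only, and we do not determine the growth of $q(T)$ itself.

Our second application (Section~\ref{sec:arb}) addresses the second question. We prove that a spectrally arbitrary tree is very close to being linear, and that in several large classes of trees it must be linear. The classification is not complete: a restricted family of nonlinear trees remains undecided.

Some ingredients are borrowed. Producing multiple eigenvalues by assigning them to subtrees is standard \cite{JSbook}, and the function $\nu$ and its optimal sets come from \cite{JLD,BHL}. Lemma~\ref{lem:modes} is a quantitative form of the eigenvalue asymptotics for Markov chains with widely separated rates, due to Wentzell \cite{Wentzell} and expressed through minimum spanning trees by Cameron \cite{Cameron}. The new point is that such rough estimates, applied to many principal submatrices at once, suffice to decide \emph{exact} multiplicities.

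\section{Setup and notation}

This section fixes terminology and collects the classical facts that we use.

\subsection{Standard notation}
We write $[k]:=\{1,\dots,k\}$. Throughout, $T$ is a tree with vertex set $V$ and $n=|V|\ge2$. Distances and the diameter are measured in edges. A \emph{branch} at a vertex $v$ is a component of $T\setminus v$. We identify a subtree with its vertex set, and say that one set \emph{avoids} another if they are disjoint.

Let $\S(T)$ be the set of real symmetric matrices $A=(a_{u,v})$ indexed by $V$ such that, for $u\neq v$, the entry $a_{u,v}$ is nonzero exactly when $uv$ is an edge. For $X\subseteq V$, the principal submatrices obtained by keeping and by deleting $X$ are $A[X]$ and $A(X)$. We use the following facts; see \cite{JSbook}.

\begin{itemize}
\item \emph{Interlacing.} If $A(X)$ has $p$ eigenvalues in a half-line, then $A$ has between $p$ and $p+|X|$ there. Also $\mult(\lambda,A)\ge\mult(\lambda,A(X))-|X|$.
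\item \emph{Perron--Frobenius.} Conjugation by a diagonal $\pm1$ matrix makes all edge entries of $A\in\S(T)$ positive, or all negative. So the extreme eigenvalues of $A$ are simple, with nowhere-zero eigenvectors, and all eigenvalues of a proper principal submatrix lie strictly between them.
\item \emph{Parter--Wiener.} If $A\in\S(T)$ and $\mult(\lambda,A)\ge2$, then some vertex $v$ has $\mult(\lambda,A(v))=\mult(\lambda,A)+1$.
\end{itemize}

\subsection{Multiplicity lists and lacunary spectra}
A \emph{list} for $T$ is a sequence $\ordm=(m_1,\dots,m_k)$ of positive integers with sum $n$ and with $m_k=1$. A \emph{spectrum with list $\ordm$} is a multiset $\{\lambda_1^{(m_1)},\dots,\lambda_k^{(m_k)}\}$ with $\lambda_1<\dots<\lambda_k$. It is \emph{realizable} if it is the spectrum of a matrix in $\S(T)$. The list $\ordm$ is \emph{realizable} if some spectrum with list $\ordm$ is realizable, and \emph{spectrally arbitrary} if all of them are. The tree is \emph{spectrally arbitrary} if all its realizable lists are.

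\begin{definition}
Put $\omega_t:=\lambda_k-\lambda_t$ for $t\in[k-1]$. The spectrum is \emph{lacunary} if $\omega_t\ge n^9\omega_{t+1}$ for all $t\in[k-2]$.
\end{definition}

\subsection{Parter sets}
The following form of the Parter--Wiener theorem is well known.

\begin{lemma}\label{lem:parter}
Let $A\in\S(T)$ and $m\ge1$. Then $\mult(\lambda,A)\ge m$ if and only if there is a set $P\subseteq V$ such that $\lambda$ is an eigenvalue of $A[K]$ for at least $m+|P|$ components $K$ of $T\setminus P$.
\end{lemma}
\begin{proof}
Sufficiency is interlacing. For necessity we may assume that $m=\mult(\lambda,A)$, and we use induction on $n$. If $m=1$, take $P=\emptyset$. Otherwise take a vertex $v$ with $\mult(\lambda,A(v))=m+1$, apply the induction hypothesis to each branch at $v$ having the eigenvalue $\lambda$, and let $P$ be the union of $\{v\}$ and the resulting sets.
\end{proof}

Let $\nu(P)$ be the number of components of $T\setminus P$, minus $|P|$. Then $\nu(\emptyset)=1$, and for $x\notin P$,
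\begin{equation}\label{eq:nu}
\nu(P\cup\{x\})-\nu(P)=|\{\text{neighbours of $x$ outside $P$}\}|-2 .
\end{equation}
By Lemma~\ref{lem:parter}, the largest multiplicity of an eigenvalue of a matrix in $\S(T)$ is $M(T)=\max_P\nu(P)$, as in \cite{JLD}. We call $P$ \emph{optimal} if $\nu(P)=M(T)$. By \eqref{eq:nu}, if $P$ is optimal then every component of $T\setminus P$ is a path.

\section{Hierarchies and the location of eigenvalues}

In this section we regard a matrix in $\S(T)$ as a system of masses and springs. We then locate the eigenvalues of all its principal submatrices, up to a factor $n^4$, by a combinatorial rule.

\subsection{Hierarchies and weightings}

\begin{definition}
Delete an edge of $T$, then delete an edge from each resulting tree that has one, and continue until only single vertices remain. The family of all subtrees that occur, including $V$, is a \emph{hierarchy}, and its members are \emph{clusters}. A cluster with more than one vertex is the disjoint union of its two \emph{halves}, which are \emph{partners} of each other. Clusters other than $V$ are \emph{proper}. The partner of a proper cluster $C$ is written $C^*$.
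\end{definition}

Any two clusters are nested or disjoint. There are $n-1$ pairs of partners, one for each edge.

A \emph{weighting} assigns a mass $\mu_v>0$ to each vertex and a stiffness $\kappa_{uv}>0$ to each edge. Its matrix $L=(\ell_{u,v})\in\S(T)$ is given by
\[
\ell_{u,v}=-\frac{\kappa_{uv}}{\sqrt{\mu_u\mu_v}}\quad\text{for each edge }uv,
\qquad
\ell_{v,v}=\frac1{\mu_v}\sum_{u\sim v}\kappa_{uv}.
\]
For $K\subseteq V$, the eigenvalues of $L[K]$ are the min--max values of the quotient $\E(x)/\M(x)$ over functions $x\colon V\to\mathbb R$ supported on $K$, where
\[
\E(x):=\sum_{uv\in E(T)}\kappa_{uv}(x_u-x_v)^2,\qquad \M(x):=\sum_{v\in V}\mu_vx_v^2 .
\]
In particular, $0$ is an eigenvalue of $L$.

Given a hierarchy, let $\mu(C)$ be the largest mass in the cluster $C$, and let $\kappa(C)$ be the stiffness of the edge joining $C$ to $C^*$, with $\kappa(V):=0$. The \emph{rate} of $C$ is
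\[
\rho(C):=\kappa(C)/\mu(C).
\]
The weighting and the hierarchy are \emph{compatible} if $\kappa(C)\ge\kappa(D)$ whenever $C\subseteq D$. In that case
\begin{equation}\label{eq:mono}
\rho(C)\ge\rho(D)\quad\text{whenever }C\subseteq D .
\end{equation}
Every weighting has a compatible hierarchy, obtained by always deleting an edge of least stiffness. Conversely, the rates can be prescribed.

\begin{lemma}\label{lem:rates}
Fix a hierarchy. Any positive numbers $\rho(C)$, indexed by the proper clusters and satisfying \eqref{eq:mono}, are the rates of a compatible weighting that depends continuously on them.
\end{lemma}
\begin{proof}
Put $\mu(V)=1$ and work downwards. If $D$ has halves $C$ and $C^*$, give the edge joining them the stiffness $\kappa=\mu(D)\min\{\rho(C),\rho(C^*)\}$, and put $\mu(C)=\kappa/\rho(C)$ and $\mu(C^*)=\kappa/\rho(C^*)$. Then $\max\{\mu(C),\mu(C^*)\}=\mu(D)$, so the masses $\mu_v:=\mu(\{v\})$ reproduce the numbers $\mu(C)$. If $D$ is proper, then $\kappa\ge\mu(D)\rho(D)=\kappa(D)$, which gives compatibility.
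\end{proof}

\subsection{Modes}
Fix a hierarchy and a compatible weighting. In each pair of partners, call the one of larger rate \emph{faster}, breaking a tie by a choice fixed in advance.

\begin{definition}
Let $X\subseteq V$. A proper cluster $C$ is an \emph{$X$-mode} if $C$ avoids $X$, and either $C^*$ meets $X$ or $C$ is faster than $C^*$. The cluster $V$ is an $X$-mode only when $X=\emptyset$.
\end{definition}

Each $X$-mode lies in a single component of $T\setminus X$.

\begin{lemma}\label{lem:modes}
Each component $K$ of $T\setminus X$ contains exactly $|K|$ $X$-modes. If $\rho_1\ge\rho_2\ge\cdots$ are their rates and $\eta_1\ge\eta_2\ge\cdots$ are the eigenvalues of $L[K]$, then
\[
n^{-4}\rho_j\le\eta_j\le n^4\rho_j\qquad\text{for all }j.
\]
\end{lemma}
\begin{proof}
We write ``mode'' for ``$X$-mode''. Give each cluster a \emph{centre} by putting $z(\{v\})=v$ and $z(D)=z(C)$, where $C$ is a half of $D$ that is not a mode (either half, if neither is a mode). By induction, $z(D)\in X$ if $D$ meets $X$, and otherwise $z(D)$ is a vertex of largest mass in $D$. For $v\notin X$, the largest cluster with centre $v$ is a mode, and no other mode has centre $v$. This proves the first assertion.

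Let $x$ be supported on $K$. For each proper mode put $y_C:=x_{z(C)}-x_{z(C^*)}$, and if $X=\emptyset$ put $y_V:=x_{z(V)}$. If a mode $C$ is not in $K$, then $z(C^*)$ lies in $X$ or in the same component as $C$, so $y_C=0$. Passing from a cluster to the next larger one changes the value of $x$ at the centre only if the smaller cluster is a mode. Hence, for every cluster $D$ and every $v\in D$,
\begin{equation}\label{eq:telescope}
x_v-x_{z(D)}=\sum_{\text{modes }C,\ v\in C\subsetneq D}y_C,
\qquad
x_v=\sum_{\text{modes }C\ni v}y_C .
\end{equation}
So the numbers $y_C$ with $C\subseteq K$ are linear coordinates for $x$. We compare $\E$ and $\M$ with the diagonal forms
\[
\E'(x):=\sum_{\text{modes }C}\kappa(C)y_C^2,\qquad \M'(x):=\sum_{\text{modes }C}\mu(C)y_C^2 .
\]
We apply the Cauchy--Schwarz inequality to sums of at most $n$ terms.

If $v\in C$ then $\mu_v\le\mu(C)$, so \eqref{eq:telescope} gives $\mu_vx_v^2\le n\M'$. Thus $\M\le n^2\M'$. For a proper mode $C$ we have $\mu(C)=\mu_{z(C)}$, and either $x_{z(C^*)}=0$ or $\mu(C)\le\mu_{z(C^*)}$. Hence $\mu(C)y_C^2\le2\M$, and this also holds for the mode $V$ if it occurs. Thus $\M'\le2n\M\le n^2\M$.

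Suppose that the edge $uv$ joins the halves of $D$. By \eqref{eq:telescope}, $x_u-x_v$ is a signed sum of $y_C$ over distinct modes $C\subsetneq D$, and each of these has $\kappa(C)\ge\kappa_{uv}$. So $\kappa_{uv}(x_u-x_v)^2\le n\E'$, and $\E\le n^2\E'$. Finally, for a proper mode $C$, every edge on the path from $z(C)$ to $z(C^*)$ has stiffness at least $\kappa(C)$. So $\kappa(C)y_C^2\le n\E$, and $\E'\le n^2\E$.

The quotients $\E/\M$ and $\E'/\M'$ therefore differ by a factor of at most $n^4$. The min--max values of the second are the rates $\rho_j$.
\end{proof}

\section{Schedules and their combinatorics}

We now define the structure that will replace a matrix. We think of the indices $t\in[k-1]$ as \emph{times}.

\begin{definition}\label{def:schedule}
Let $\ordm=(m_1,\dots,m_k)$ be a list for $T$. A \emph{schedule} for $\ordm$ consists of a hierarchy on $T$ and, for each $t\in[k-1]$, a set $P_t\subseteq V$ and a family $\C_t$ of $m_t+|P_t|$ proper clusters, such that:
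\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} the members of $\C_t$ avoid $P_t$ and lie in distinct components of $T\setminus P_t$;
\item\label{S2} if $C\in\C_s$, $D\in\C_t$ and $C\subseteq D$, then $s\le t$;
\item\label{S3} if $C\in\C_t$ and $C^*\in\C_s$ with $s<t$, then $C^*$ meets $P_t$.
\end{enumerate}
The members of $\C_t$ are \emph{active at time $t$}.
\end{definition}

By \ref{S2}, a cluster is active at most once. By \ref{S1}, two distinct clusters that are nested, or are partners, are never active at the same time. So the inequality in \ref{S2} is strict when $C\neq D$. Note also that $\nu(P_t)\ge m_t$.

\begin{example}
Let $T$ have adjacent vertices $u$ and $v$, with leaves $u_1,u_2$ at $u$ and $v_1,v_2$ at $v$. Take the hierarchy whose proper clusters are the singletons together with $\{u,u_1\}$, $\{u,u_1,u_2\}$, $\{v,v_1\}$ and $\{v,v_1,v_2\}$. The following is a schedule for $(1,2,2,1)$.
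\[
\begin{array}{c|c|l}
t&P_t&\C_t\\\hline
1&\emptyset&\{u\}\\
2&\{u\}&\{u_1\},\ \{u_2\},\ \{v\}\\
3&\{v\}&\{v_1\},\ \{v_2\},\ \{u,u_1,u_2\}
\end{array}
\]
\end{example}

Call an active cluster a \emph{follower} if its partner is active at an earlier time, and a \emph{leader} otherwise. The next lemma says that each use of a vertex in a set $P_t$ consumes an earlier leader containing that vertex. It is the source of all our obstructions.

\begin{lemma}[Support Lemma]\label{lem:support}
In a schedule, the following hold.
\begin{enumerate}
\item Exactly $m_t$ leaders and $|P_t|$ followers are active at time $t$.
\item The partners of these followers can be labelled $S(t,v)$, for $v\in P_t$, so that $S(t,v)\cap P_t=\{v\}$. We call them the \emph{supports} for time $t$.
\item Each $S(t,v)$ is a leader active before time $t$, and distinct pairs $(t,v)$ have distinct supports.
\item $P_t\cap P_{t+1}=\emptyset$ for all $t\in[k-2]$.
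\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ and $D$ be distinct followers at time $t$. If $C^*\subsetneq D^*$, then $C\subseteq D^*$, which contradicts \ref{S2} because $D^*$ is active before time $t$. So the partners of the followers at time $t$ are pairwise disjoint, and by \ref{S3} each meets $P_t$. Hence there are at most $|P_t|$ followers, and at least $m_t$ leaders, at time $t$. Each of the $n-1=m_1+\dots+m_{k-1}$ pairs of partners contains at most one leader, so equality holds at every time. This gives (1) and (2). Statement (3) holds because a cluster has one partner, which is active at most once.

If $v\in P_t\cap P_{t+1}$, then $S(t,v)$ and $S(t+1,v)$ are distinct and nested. The larger strictly contains the partner of the smaller. That partner is active at time $t$ or $t+1$, while the larger support is active no later than time $t$. This contradicts \ref{S2} and proves (4).
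\end{proof}

\begin{example}\label{ex:BF}
The Barioli--Fallat tree $\bftree$ has a central vertex with three neighbours, each of which is adjacent to two leaves. Its list $(1,2,4,2,1)$ is realizable but not spectrally arbitrary \cite[Section~2]{FHL}. This list has no schedule. Indeed, all degrees are at most $3$, so \eqref{eq:nu} gives $|P_2|\ge1$ and $|P_3|\ge3$. Four supports are needed, but only $m_1+m_2=3$ leaders are active before time $3$.
\end{example}

\section{The main theorem}

We can now solve the \IEPG{} for all trees and all lacunary spectra.

\begin{theorem}\label{thm:main}
Let $\ordm$ be a list for a tree $T$. The following are equivalent:
\begin{enumerate}[(i)]
\item some lacunary spectrum with list $\ordm$ is realizable;
\item every lacunary spectrum with list $\ordm$ is realizable;
\item $T$ has a schedule for $\ordm$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). For a lacunary spectrum, the intervals
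\[
I_t:=[n^{-4}\omega_t,\ n^4\omega_t],\qquad t\in[k-1],
\]
are pairwise disjoint, and $I_{t+1}$ lies below $I_t$.

\emph{(i) implies (iii).} Let $A\in\S(T)$ have a lacunary spectrum with list $\ordm$. We may assume that its edge entries are positive, so that $\lambda_k$ has a positive eigenvector $\varphi$. The weighting $\mu_v=\varphi_v^2$, $\kappa_{uv}=a_{u,v}\varphi_u\varphi_v$ has matrix $L=\lambda_kI-A$. Choose a compatible hierarchy.

For each $t\in[k-1]$, Lemma~\ref{lem:parter} gives a set $P_t$ and $m_t+|P_t|$ components $K$ of $T\setminus P_t$ such that $\omega_t$ is an eigenvalue of $L[K]$. By Lemma~\ref{lem:modes}, each of these components contains a $P_t$-mode with rate in $I_t$, and this mode is proper because its rate is positive. Let $\C_t$ consist of one such mode from each of these components. Then \ref{S1} holds, and \ref{S2} follows from \eqref{eq:mono}. If $C\in\C_t$ and $C^*$ avoids $P_t$, then $\rho(C)\ge\rho(C^*)$ because $C$ is a $P_t$-mode. So $C^*$ is not active before time $t$, which is \ref{S3}.

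\emph{(iii) implies (ii).} Fix a schedule and a lacunary spectrum with list $\ordm$. We first specify a family of rates. The rate of a cluster active at time $t$ is a variable in $I_t$; these variables range over a compact box $B$. The rate of a proper cluster $C$ that is never active is a constant. It is $n^{9/2}\omega_t$ if $t$ is the earliest time at which a cluster containing $C$ is active, and it is $n^{-9/2}\omega_{k-1}$ if there is no such time. The first value lies strictly above $I_t$ and, if $t>1$, strictly below $I_{t-1}$. The second lies strictly below $I_{k-1}$.

It follows from \ref{S2} that \eqref{eq:mono} holds throughout $B$. By Lemma~\ref{lem:rates} we obtain a compatible weighting, and a matrix $L_\rho\in\S(T)$, depending continuously on $\rho\in B$. The order of the rates of two clusters is constant on $B$ unless they are active at the same time. In particular, which of two partners is faster does not depend on $\rho$, and so neither does the set of $X$-modes for any $X$.

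Let $C\in\C_t$. We claim that $C$ is a $P_t$-mode. This is clear if $C^*$ meets $P_t$. Otherwise, by \ref{S3}, either $C^*$ is active after time $t$ or it is never active. In the second case every active cluster containing $C^*$ strictly contains $C$, and so is active after time $t$. In both cases $\rho(C^*)$ lies below $I_t$, and the claim follows.

Let $K_C$ be the component of $T\setminus P_t$ containing $C$. By \ref{S1}, no other cluster in $K_C$ is active at time $t$. Hence there is an index $j$, independent of $\rho$, such that $\rho(C)$ is the $j$th largest rate of a $P_t$-mode in $K_C$. Let $g_C(\rho)$ be the $j$th largest eigenvalue of $L_\rho[K_C]$. This is a continuous function on $B$, and by Lemma~\ref{lem:modes},
\[
n^{-4}\le\rho(C)/g_C(\rho)\le n^4 .
\]
Therefore the formula
\[
\Phi(\rho)(C):=\omega_t\,\frac{\rho(C)}{g_C(\rho)}\qquad(C\in\C_t,\ t\in[k-1])
\]
defines a continuous map $\Phi\colon B\to B$. By Brouwer's theorem, $\Phi$ has a fixed point $\rho$. There we have $g_C(\rho)=\omega_t$ for every $t$ and every $C\in\C_t$.

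By \ref{S1} and Lemma~\ref{lem:parter}, $\mult(\omega_t,L_\rho)\ge m_t$ for all $t\in[k-1]$, and $0$ is also an eigenvalue of $L_\rho$. These lower bounds add up to $n$, so they are all equalities. Thus $\lambda_kI-L_\rho\in\S(T)$ has the required spectrum.
\end{proof}

\begin{corollary}\label{cor:arb}
Every spectrally arbitrary list has a schedule. Every list with a schedule is realizable, and its realizable spectra include a nonempty open set of values of $(\lambda_1,\dots,\lambda_k)$.
\end{corollary}

In the language of \cite{FHL}, the moduli space of relative spacings of a list either contains the whole lacunary corner of the simplex or misses it entirely. A list that forces a polynomial relation among the eigenvalues, as in the examples there, always misses it. Replacing $A$ by $-A$ gives the corresponding statements for spectra that accumulate at the least eigenvalue.

\section{The number of distinct eigenvalues}\label{sec:q}

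In this section we find, up to a factor linear in the diameter, how many distinct eigenvalues a lacunary spectrum of a tree may need. In a rooted tree, the \emph{depth} of a vertex is its distance from the root, and the \emph{height} of the tree is the largest depth.

\subsection{A lower bound}

\begin{theorem}\label{thm:lower}
Let $T$ be a rooted tree of height $h$ in which every vertex has at most $b\ge2$ children. If a list of length $k$ has a schedule, then
\[
n-1\le(k-1)\sum_{j=0}^h(b-1)^j .
\]
\end{theorem}
\begin{proof}
Let $a_j$ be the number of leaders containing a vertex of depth at most $j$. Then $a_{-1}=0$, and $a_h=n-1$ by Lemma~\ref{lem:support}. It suffices to prove that $a_j\le k-1+(b-1)a_{j-1}$ for $j\ge0$.

Let $p_t$ be the number of vertices of $P_t$ of depth at most $j-1$. At most $1+bp_t$ components of $T\setminus P_t$ contain a vertex of depth at most $j$, since the top vertex of such a component is the root or a child of one of those $p_t$ vertices. If $v$ is one of the $p_t$ vertices, then the subtree $S(t,v)\cup S(t,v)^*$ meets $P_t$ only in $v$. So the follower $S(t,v)^*$ lies in a component adjacent to $v$, which is among the components just counted. By \ref{S1}, at most $1+(b-1)p_t$ leaders at time $t$ contribute to $a_j$. The supports $S(t,v)$ are distinct leaders, so $\sum_tp_t\le a_{j-1}$. Summing over $t$ completes the proof.
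\end{proof}

\begin{corollary}\label{cor:binary}
For the complete binary tree of diameter $d=2h\ge2$, every realizable lacunary spectrum has at least $2^{d/2+2}/(d+2)$ distinct values. Every spectrally arbitrary list has at least this length.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:lower} gives $2^{h+1}-2\le(k-1)(h+1)$, so $k\ge2^{h+1}/(h+1)$.
\end{proof}

By contrast, the path-to-hedge construction of \cite[Section~3]{FHL} gives matrices for this tree with at most $(h+1)(h+2)/2$ distinct eigenvalues.

\subsection{An upper bound}

\begin{theorem}\label{thm:upper}
Every tree $T$ of diameter $d$ has a schedule for a list of length less than $2^{\lceil d/2\rceil+2}$. In particular, $q(T)<2^{\lceil d/2\rceil+2}$.
\end{theorem}

We construct the schedule recursively, and for this it is convenient to use real numbers as times. Put $N_i:=2^{i+1}-1$. We choose disjoint sets of times $X_0,X_1,\dots$ with $|X_i|=N_i$, and write $Y_i:=X_0\cup\dots\cup X_i$. Call the open intervals between consecutive elements of $X_i$ its \emph{gaps}. Since $|Y_{i-1}|=N_i-1-i$, we can choose $X_i$ so that its first $i$ gaps avoid $Y_{i-1}$ and each other gap contains exactly one time of $Y_{i-1}$. In particular, the last time of $Y_i$ belongs to $X_i$.

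\begin{definition}
A \emph{plan of level $i$} for a rooted tree $U$ consists of a hierarchy on $U$ and, for each $t\in Y_i$, a set $P_t\subseteq U$ and a possibly empty family $\C_t$ of clusters, not necessarily proper. We require \ref{S1}--\ref{S3} together with:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} if $t\in X_i$ then $P_t=\emptyset$, and $U$ itself is active at the last time of $X_i$;
\item\label{P2} if $t\in Y_i\setminus X_i$, then no member of $\C_t$ lies in a component of $U\setminus P_t$ containing the root;
\item\label{P3} the numbers $|\C_t|-|P_t|$ are nonnegative and have sum $|U|$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:plan}
Every rooted tree $U$ of height at most $i$ has a plan of level $i$.
\end{lemma}
\begin{proof}
The case $i=0$ is trivial, so let $i\ge1$ and use induction. Write $U_x$ for the subtree formed by $x$ and its descendants.

\emph{Step 1: a small subtree $R$.} If $|U|\le N_i$, put $R=U$ and $l=0$. Otherwise let $F$ consist of the first $N_i$ vertices visited by a depth-first search from the root. The vertices $x$ for which $U_x$ meets both $F$ and its complement form a path $x_0,x_1,\dots$ descending from the root. Let $l$ be the least index such that $x_l$ does not exist or $|U_{x_l}\cap F|<N_{i-l}$. Then $1\le l\le i$. Put $R=F\setminus U_{x_l}$, or $R=F$ if $x_l$ does not exist.

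Call $x_0,\dots,x_{l-1}$ the \emph{spine}, and call the components of $U\setminus R$ the \emph{outer trees}. Each outer tree hangs from a spine vertex $x_a$, and so has height at most $i-a-1$. Give it a plan of level $i-a-1$. For $a<l$, the number of vertices of $R\cap U_{x_a}$ off the spine is at least
\begin{equation}\label{eq:hall}
N_{i-a}-N_{i-l}-(l-a)=\sum_{c=a}^{l-1}N_{i-c-1},
\end{equation}
where the equality follows from $N_j=2N_{j-1}+1$.

\emph{Step 2: an ordering of $R$.} We assign distinct gaps of $X_i$ to the non-root vertices of $R$. The vertices $x_1,\dots,x_{l-1}$ receive the first $l-1$ gaps, in order. Next, for $a=l-1,\dots,0$ in turn, the gaps containing the times of $X_{i-a-1}$ go to vertices of $R\cap U_{x_a}$ that are off the spine and have no gap yet. This is possible by \eqref{eq:hall}. The remaining vertices receive any unused gaps, of which there are enough because $|R|\le N_i$. Finally, in each component left by deleting the root and the spine from $R$, permute the gaps so that parents precede their children. The gap containing a time of $X_{i-a-1}$, for $a<l$, still belongs to a descendant of $x_a$ off the spine.

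List $R$ as $w_1,\dots,w_r$, with the root first and the other vertices in the order of their gaps. Then each $R_j:=\{w_1,\dots,w_j\}$ is a subtree.

\emph{Step 3: the plan.} The hierarchy consists of the singletons, the chain $R_1\subset\dots\subset R_r$, the clusters of the outer trees, and the unions obtained by adding the outer trees to $R$ one at a time. We keep all active clusters of the outer trees and all vertices of their sets $P_t$, and we add the following.
\begin{itemize}
\item For $j<r$, the cluster $R_j$ is active at the left endpoint of the gap of $w_{j+1}$. The cluster $U$ is active at the last time of $X_i$.
\item For $a<l$ and $t\in X_{i-a-1}$, the vertex $x_a$ is added to $P_t$, and $\{w\}$ is active at time $t$, where $w$ is the vertex whose gap contains $t$.
\end{itemize}
Condition \ref{P1} is clear. So is \ref{P3}, since the first item contributes $|R|$ to the sum and the second contributes $0$. At a time in $X_i$ at most one cluster is active, so \ref{S1} holds there.

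Now let $t\in X_j$ with $j<i$. Outer trees of level less than $j$ contribute nothing at time $t$. An outer tree of level $j$ hangs from $x_{i-j-1}\in P_t$, so it is a component of $U\setminus P_t$, and it contains at most one active cluster. In an outer tree of higher level, the active clusters lie in distinct components that avoid its root, by \ref{S1} and \ref{P2} for its own plan. These are also components of $U\setminus P_t$. None of the components mentioned so far meets $R$. The only other possible active cluster is a singleton in $R$, which $x_{i-j-1}$ separates from the root. This proves \ref{S1} and \ref{P2}.

For \ref{S2}, the chain is active in increasing order, and an active singleton $\{w_{j+1}\}$ is active after $R_j$ and before $R_{j+1}$. The only new active cluster containing a cluster of an outer tree is $U$, which comes last. For \ref{S3}, the partner of an outer tree is never active. So the only new followers are the active singletons $\{w_{j+1}\}$. The partner $R_j$ of such a singleton contains the whole spine, and hence meets $P_t$.
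\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Root $T$ at a central vertex and take a plan of level $h=\lceil d/2\rceil$. Discard the times with $|\C_t|=|P_t|$, which preserves \ref{S1}--\ref{S3}. Number the remaining times $1,\dots,k$ and put $m_t=|\C_t|-|P_t|$. By \ref{P1} and \ref{P3}, $(m_1,\dots,m_k)$ is a list for $T$, and the first $k-1$ times form a schedule for it. We have $k\le|Y_h|=2^{h+2}-h-3$, and Theorem~\ref{thm:main} supplies the matrix.
\end{proof}

\section{Spectrally arbitrary trees are nearly linear}\label{sec:arb}

We now show that the obstruction in Example~\ref{ex:BF} is present in every tree that is not very close to linear. Call a vertex \emph{high} if it has degree at least $3$. A \emph{junction} is a vertex at which at least three branches contain a high vertex, so a tree is linear exactly when it has no junction. A branch at $v$ that is a path is a \emph{pendent path} if $v$ is adjacent to one of its ends, and a \emph{fork} otherwise.

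\begin{theorem}\label{thm:arb}
Let $T$ be a spectrally arbitrary tree.
\begin{enumerate}
\item Every optimal set of least cardinality lies on a path of $T$.
\item No junction belongs to every optimal set.
\end{enumerate}
\end{theorem}

For each part we suppose that the conclusion fails, construct a matrix directly, and show that its list has no schedule. This contradicts Corollary~\ref{cor:arb}.

\begin{proof}[Proof of (1)]
For an optimal set $P$ and a vertex $y$, let $b(P,y)$ be the number of branches at $y$ that meet $P$. Suppose that an optimal set $P_0$ of least cardinality lies on no path, so that $b(P_0,y_0)\ge3$ for some $y_0$. Choose $(P,y)$ to minimize $|P|-b(P,y)$ and, subject to this, to minimize $|P|$. Since $|P|\ge|P_0|$, we have $b:=b(P,y)\ge3$.

Choose $A\in\S(T)$ so that $A[K]$ has least eigenvalue $0$ for every component $K$ of $T\setminus P$. The diagonal entries at $P$ are still free. By lowering them, we can move the least eigenvalue of any branch at $y$ that meets $P$ continuously down to $-\infty$. So we can arrange that these $b$ branches have the same least eigenvalue $\alpha<0$. The other branches at $y$ have no negative eigenvalue.

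Let $\ordm$ be the list of $A$. By interlacing and Perron--Frobenius, $m_1=1$, $\lambda_2=\alpha$ and $m_2\ge b-1\ge2$. Also $0=\lambda_\tau$ for some $\tau\ge3$, with $m_\tau=M(T)\ge2$. Since $A(P)$ is positive semidefinite,
\[
N:=m_1+\dots+m_{\tau-1}\le|P|.
\]

Suppose that $\ordm$ has a schedule. Then $P':=P_\tau$ is optimal. The set $P_2$ is nonempty because $m_2\ge2$, and there is only one leader at time $1$. By Lemma~\ref{lem:support}, $P_2$ is a single vertex $y'$ and that leader is $S(2,y')$. The $|P'|$ supports for time $\tau$ are among the other $N-1$ leaders active before time $\tau$, so $|P'|<|P|$. These supports all meet $P'$, and those active at time $2$ lie in distinct branches at $y'$. Hence
\[
|P'|-b(P',y')\le N-1-m_2\le|P|-b .
\]
This contradicts the choice of $(P,y)$.
\end{proof}

\begin{proof}[Proof of (2)]
Suppose that a junction $v$ belongs to every optimal set. For disjoint sets $P$ and $Q$, let $r(P,Q)$ be the number of components of $T\setminus Q$ that avoid $P$. Among the disjoint pairs with $P$ optimal, choose one that maximizes $\nu(Q)$ and, subject to this, minimizes
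\[
N:=|P|+r(P,Q).
\]
By \eqref{eq:nu}, $Q$ contains no leaf. Every branch at $v$ that contains a high vertex meets $P\cup Q$, since otherwise adding that vertex to $Q$ would increase $\nu(Q)$. So at least three branches at $v$ meet $P\cup Q$.

\emph{The matrix.} We will give the eigenvalue $0$ to each component $W$ of $T\setminus Q$, and the eigenvalue $1$ to each component $K$ of $T\setminus P$. Choose a \emph{pivot} in each $W$, from $P$ if possible, and let $v$ be one of these pivots. Choose a pivot in each $K$, from $Q$ if possible. If $W$ avoids $P$, then it lies inside some $K$ that meets $Q$. If $K$ avoids $Q$, then it lies inside some $W$ that meets $P$. It follows that the pivots are distinct, and that a component whose pivot is outside $P\cup Q$ contains no other pivot.

For each branch $D$ at $v$, take a small parameter $\varepsilon=\varepsilon_D>0$. Put the entry $\varepsilon^2$ on the edges of $D$ and on the edge joining $D$ to $v$. A vertex of $D$ that is not a pivot receives the diagonal entry $-\varepsilon$ if it is in $P$, and $2$ otherwise.

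Let $u$ be the pivot of a component $Z$ that is to have the eigenvalue $\lambda\in\{0,1\}$. If $A[Z\setminus u]-\lambda I$ is invertible, choose $a_{u,u}$ so that its Schur complement in $A[Z]-\lambda I$ vanishes. Then $\lambda$ is a simple eigenvalue of $A[Z]$, and $A[Z]$ and $A[Z\setminus u]$ have equally many eigenvalues below $\lambda$. We do this first for the pivots outside $P\cup Q$ and then for the others, so the entries needed are always known. For small parameters, the matrices to be inverted are diagonally dominant, and each pivot other than $v$ receives the entry $\lambda+O(\varepsilon^3)$. Moreover, $A[D]$ depends only on $\varepsilon_D$, and does so continuously.

Reading off the signs of the diagonal entries, we find that $A[W]$ has $\max\{|P\cap W|,1\}$ eigenvalues that are at most $0$, and that $A[K]$ has one eigenvalue below $1$ for each $W\subseteq K$ avoiding $P$. So $A(Q)$ has $N$ eigenvalues that are at most $0$, and $A(P)$ has $N-|P|$ eigenvalues below $1$. By interlacing, $A$ has at least $N$ eigenvalues that are at most $0$, and at most $N$ below $1$. Together with Lemma~\ref{lem:parter}, this shows that $0=\lambda_{\tau-1}$ and $1=\lambda_\tau$ for some $\tau$, and that the list $\ordm$ of $A$ satisfies
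\[
m_{\tau-1}\ge\nu(Q),\qquad m_\tau=M(T),\qquad m_1+\dots+m_{\tau-1}=N .
\]

Let $D$ be a branch at $v$ that meets $P\cup Q$. Then the least eigenvalue of $A[D]$ is negative. Indeed, if $D$ meets $Q$, then $D$ properly contains some $W$, because $Q$ contains no leaf. If $D$ avoids $Q$, then it contains a vertex of $P$ that is not a pivot. This least eigenvalue tends to $0$ with $\varepsilon_D$. So we can choose the parameters to make it the same for three branches. Then $m_s\ge2$ for some $s<\tau-1$, by Lemma~\ref{lem:parter}.

\emph{There is no schedule.} Suppose that $\ordm$ has one, and put $P':=P_\tau$, $Q':=P_{\tau-1}$ and $r':=r(P',Q')$. The set $P'$ is optimal, and it avoids $Q'$ by Lemma~\ref{lem:support}. Since $\nu(Q')\ge m_{\tau-1}\ge\nu(Q)$, the choice of $(P,Q)$ forces equality here and gives $|P'|+r'\ge N$. In particular, every component of $T\setminus Q'$ contains a cluster active at time $\tau-1$. Only $|Q'|$ of these clusters are followers, so at least $r'-|Q'|$ leaders at time $\tau-1$ avoid $P'$.

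Such a leader is not a support for time $\tau$, because it avoids $P'$. It is not a support for an earlier time, because it is active too late. There are $N$ leaders before time $\tau$ in all, and $P_s\ne\emptyset$. Therefore
\[
N\ \ge\ (r'-|Q'|)+|P_s|+|Q'|+|P'|\ >\ r'+|P'|\ \ge\ N,
\]
a contradiction.
\end{proof}

The two conditions of Theorem~\ref{thm:arb} restrict the shape of the tree severely.

\begin{corollary}\label{cor:shape}
Let $T$ be spectrally arbitrary. Then deleting a suitable path from $T$ leaves a disjoint union of paths. Every junction of $T$ has degree at least $4$, and its branches consist of at least one fork, at most two pendent paths, and at most two other branches.
\end{corollary}
\begin{proof}
Let $P$ be an optimal set of least cardinality. It lies on a path, and the components of $T\setminus P$ are paths, so the first assertion follows.

Let $v$ be a junction. At most two branches at $v$ meet $P$, and all the others are paths. At least one of these others contains a high vertex $f$, so it is a fork and $f$ is adjacent to $v$. As $f$ cannot have three neighbours outside $P$, we have $v\in P$. Thus $v$ belongs to every optimal set of least cardinality. If $v$ had degree $3$, then by \eqref{eq:nu} the set $(P\setminus\{v\})\cup\{f\}$ would be such a set, which is impossible.

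Finally, by Theorem~\ref{thm:arb}(2) some optimal set $P'$ omits $v$. By \eqref{eq:nu}, we may remove from $P'$ all vertices that are not high. Since $v$ has at most two neighbours outside $P'$, it has at most two pendent paths.
\end{proof}

Every linear tree is spectrally arbitrary \cite{JW}, so we obtain a converse to that theorem in the following classes.

\begin{corollary}\label{cor:iff}
Suppose that $T$ has maximum degree at most $3$, or that no two high vertices of $T$ are adjacent, or that no junction of $T$ has a fork. Then $T$ is spectrally arbitrary if and only if it is linear.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:arb} does not exclude every nonlinear tree. For example, both of its conditions hold for the tree obtained from $\bftree$ by attaching two leaves to the central vertex. We do not know whether any nonlinear tree is spectrally arbitrary.
\end{remark}

\end{document}
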